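\documentclass[10pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm,amsfonts}
\usepackage{times}
\usepackage{natbib}
\usepackage[colorlinks,linkcolor=black,urlcolor=blue,citecolor=black]{hyperref}

\newtheorem{assumption}{Assumption}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Dn}{\mathcal{D}_{n}}
\newcommand{\Pn}{P_{0,YX|W}^{(n)}}
\newcommand{\eps}{\varepsilon}

\title{A Short Proof of the Semiparametric Bernstein-von Mises Theorem for the Partially Linear Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
I give a short proof of Walker's Bernstein-von Mises theorem for the partially linear model in Robinson's parametrization, under the original assumptions. The nuisance function is drawn from its posterior and then handled like an estimator. Given the draw, the standardized posterior of the regression coefficient is determined by four real numbers, each of which converges in probability to a constant. The theorem then follows from dominated convergence. No preliminary contraction rate for the coefficient is needed, and the posterior is never truncated. The method also covers a vector of coefficients and an unknown error variance.
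\end{abstract}

\section{Introduction}
\subsection{Overview}
Consider the partially linear regression
\begin{align*}
Y = X\beta_{0}+\eta_{0}(W)+U, \qquad E[U|X,W]=0, \qquad Var[U|X,W]=\sigma_{01}^{2},
\end{align*}
in which the real coefficient $\beta_{0}$ is the target of inference and the function $\eta_{0}$ is unknown. Subtracting conditional expectations given $W$, as in \citet{robinson}, turns it into
\begin{align}\label{eq:robinson}
Y-m_{01}(W) = (X-m_{02}(W))\beta_{0}+U,
\end{align}
with $m_{01}(W)=E[Y|W]$ and $m_{02}(W)=E[X|W]$. \citet{walker} builds a Gaussian quasi-likelihood on (\ref{eq:robinson}) and gives $\beta$ and $m=(m_{1},m_{2})$ independent priors. His main theorem says that the posterior of $\beta$ is asymptotically normal in total variation, provided that the posterior of $m$ contracts faster than $n^{-1/4}$ and two multiplier processes are negligible. The Gaussian model may be misspecified, and the nuisance prior need not be stable under shifts.

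The contribution of this paper is a proof of that theorem that takes about a page. It combines two devices. First, I draw $m$ from its marginal posterior and work under the joint law of the data and the draw. Statements that would have to hold uniformly over a set of functions become statements about real random variables. Second, I standardize $\beta$ by the mean and standard deviation of the approximating normal law. The conditional posterior given $m$ then has density proportional to
\begin{align}\label{eq:family}
t\mapsto \pi_{\cB}(b+\tau t)\exp\left(at-\rho t^{2}/2\right),
\end{align}
where $\pi_{\cB}$ is the prior density of $\beta$. The sample size, the data and $m$ enter only through $(b,\tau,a,\rho)$. This vector tends in probability to $(\beta_{0},0,0,1)$, where (\ref{eq:family}) is a multiple of the standard normal density. Averaging over the draw finishes the proof.

\subsection{Related Literature}
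The closest work is \citet{walker}. The theorem and its assumptions are his, and I know of no other proof of it. I keep three ingredients of his argument: conditioning on $m$, the fact that the log-likelihood is exactly quadratic in $\beta$, and the decomposition of the score into multiplier processes and quadratic terms. Section \ref{sec:comparison} lists what is removed.

The paper also relates to general semiparametric Bernstein-von Mises theory. Conditional posteriors given the nuisance parameter are used by \citet{shen}, \citet{bickelkleijn}, and \citet{chae}. The general theorems in the last two papers take $n^{-1/2}$-contraction of the marginal posterior as a hypothesis, and those of \citet{castillo} take concentration of the joint posterior as a hypothesis. Neither is among Walker's assumptions, so these routes require a separate localization of $\beta$. \citet{rosa} develops an approach through Stein's method, with conclusions in the weaker bounded-Lipschitz distance.

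Finally, the individual tools are classical. Lemma \ref{lem:continuity} is Laplace's argument that a continuous prior is locally flat, which \citet{edwards} call stable estimation, followed by the argument of \citet{scheffe}. It is essentially the quadratic case of the deterministic Theorem 4 of \citet{miller}, whose proof also uses dominated convergence. I prove it in full. The posterior draw is treated as a first-stage estimator is treated by \citet{robinson}, \citet{andrews}, and \citet{dml}. In a similar spirit, \citet{javurek} compare a generalized posterior that plugs in a cross-fitted nuisance estimate with its oracle version.

\subsection{Outline of Paper}
Section \ref{sec:DGP} sets up the model and Section \ref{sec:BVM} states the theorem. Section \ref{sec:discuss} explains the argument and compares it with the original, and Section \ref{sec:conclusion} concludes. Appendix \ref{ap:proof} contains the whole proof. Appendix \ref{ap:multi}, which the main theorem does not use, treats multivariate $X$ and unknown variance.

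\section{Data Generating Process and Bayesian Inference}\label{sec:DGP}
Assumptions \ref{as:dgp}--\ref{as:emp} below are those of \citet{walker}, with the same numbering.

\subsection{Data Generating Process}
The observations $(Y_{i},X_{i},W_{i})$, $i\geq 1$, are independent copies of a random vector $(Y,X,W)\in\R\times\R\times\R^{d_{w}}$ with law $P_{0}$. Write $L^{2}(\mathcal{W})$ for the square-integrable functions of $W$, and put $m_{0}=(m_{01},m_{02})$.

\begin{assumption}\label{as:dgp}
Under $P_{0}$:
\begin{enumerate}
\item $E[Y|X,W]=X\beta_{0}+\eta_{0}(W)$ and $Var[Y|X,W]=\sigma_{01}^{2}$, where $\beta_{0}\in\cB\subseteq\R$, $\eta_{0}\in L^{2}(\mathcal{W})$, and $0<\sigma_{01}^{2}<\infty$.
\item $0<E[(X-m_{02}(W))^{2}]<\infty$.
\item Given $W$, the pair $(Y,X)$ has a Lebesgue density $p_{0,YX|W}$, and $0<E|\log p_{0,YX|W}(Y,X|W)|<\infty$.
\item $E[(Y-m_{01}(W))^{2}]$ and $E[(X-m_{02}(W))^{4}]$ are positive and finite.
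\end{enumerate}
\end{assumption}

Limits are taken along a fixed realization $\{w_{i}\}_{i\geq1}$ of the controls, whose law is denoted $P_{0,W}^{\infty}$. The data are $\Dn=\{(Y_{i},X_{i},w_{i})\}_{i=1}^{n}$, and $\Pn$ is their conditional law given the controls. Define
\begin{align*}
\eps_{i}=X_{i}-m_{02}(w_{i}), \qquad U_{i}=Y_{i}-m_{01}(w_{i})-\beta_{0}\eps_{i}.
\end{align*}
Part 1 gives $m_{01}=\beta_{0}m_{02}+\eta_{0}$, so $U_{i}$ is the regression error $Y_{i}-X_{i}\beta_{0}-\eta_{0}(w_{i})$.

\subsection{Bayesian Inference}
The working model takes $X$ given $W$ to be $\cN(m_{2}(W),\sigma_{02}^{2})$ and $Y$ given $(X,W)$ to be $\cN(m_{1}(W)+\beta(X-m_{2}(W)),\sigma_{01}^{2})$. Both variances are known and positive, $\beta\in\cB$, and $m\in\cM=\cM_{1}\times\cM_{2}\subseteq L^{2}(\mathcal{W})^{2}$. It is not assumed that $P_{0}$ belongs to this model. Up to a constant factor, the quasi-likelihood is
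\begin{align}\label{eq:lik}
L_{n}(\beta,m)=\exp\left(-\sum_{i=1}^{n}\frac{\{Y_{i}-m_{1}(w_{i})-\beta(X_{i}-m_{2}(w_{i}))\}^{2}}{2\sigma_{01}^{2}}-\sum_{i=1}^{n}\frac{\{X_{i}-m_{2}(w_{i})\}^{2}}{2\sigma_{02}^{2}}\right).
\end{align}
The prior is a product $\Pi=\Pi_{\cB}\otimes\Pi_{\cM}$ of probability measures on $\cB$ and $\cM$.

\begin{assumption}\label{as:prior}
The prior has two properties:
\begin{enumerate}
\item Almost surely, $0<\int L_{n}\,d\Pi<\infty$.
\item $\Pi_{\cB}(d\beta)=\pi_{\cB}(\beta)d\beta$, with $\pi_{\cB}$ continuous and positive near $\beta_{0}$.
\end{enumerate}
\end{assumption}

The posterior $\Pi(\cdot|\Dn)$ is proportional to $L_{n}\,d\Pi$. Set $\pi_{\cB}=0$ outside $\cB$. Because the prior is a product, the conditional posterior $\Pi(\beta\in\cdot|\Dn,m)$ has Lebesgue density proportional to $\pi_{\cB}(\beta)L_{n}(\beta,m)$.

\section{Bernstein-von Mises Theorem}\label{sec:BVM}
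For $f,g\in\R^{n}$, let $\langle f,g\rangle_{n}=n^{-1}\sum_{i=1}^{n}f_{i}g_{i}$ and $\|f\|_{n}^{2}=\langle f,f\rangle_{n}$. Inside these expressions, a function of $w$ stands for its vector of values at $w_{1},\dots,w_{n}$, while $\eps=(\eps_{i})_{i\leq n}$ and $U=(U_{i})_{i\leq n}$. The remaining assumptions concern the posterior of $m$. Their limits hold in $\Pn$-probability for $P_{0,W}^{\infty}$-almost every $\{w_{i}\}_{i\geq1}$.\footnote{A supremum that is not measurable may be read in outer probability. The proof uses suprema only as upper bounds.}

\begin{assumption}\label{as:rate}
For some constant $D>0$ and some $\delta_{n}=o(n^{-1/4})$, the balls
\begin{align*}
B_{n}=\left\{m\in\cM:\ \|m_{j}-m_{0j}\|_{n}<D\delta_{n}\text{ for }j=1,2\right\}
\end{align*}
satisfy $\Pi(m\in B_{n}|\Dn)\rightarrow1$.
\end{assumption}

\begin{assumption}\label{as:emp}
For some sets $\cM_{n}\subseteq\cM$ with $\Pi(m\in\cM_{n}|\Dn)\rightarrow1$, the processes
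\begin{align*}
G_{n}^{(1)}(m)=\sqrt{n}\langle\eps,m_{1}-m_{01}\rangle_{n}, \qquad G_{n}^{(2)}(m)=\sqrt{n}\langle U-\beta_{0}\eps,m_{2}-m_{02}\rangle_{n}
\end{align*}
satisfy $\sup_{m\in\cM_{n}\cap B_{n}}|G_{n}^{(j)}(m)|\rightarrow0$ for $j=1,2$.
\end{assumption}

Write $\|P-Q\|_{TV}=\sup_{A}|P(A)-Q(A)|$. The following is Theorem 1 of \citet{walker}.

\begin{theorem}\label{thm:BVM}
Suppose that Assumptions \ref{as:dgp}--\ref{as:emp} hold and that $\beta_{0}$ is an interior point of $\cB$. Put
\begin{align*}
\tilde{I}_{n}(m_{0})=\frac{\|\eps\|_{n}^{2}}{\sigma_{01}^{2}}, \qquad \tilde{\Delta}_{n,0}=\tilde{I}_{n}(m_{0})^{-1}\frac{\sqrt{n}\langle U,\eps\rangle_{n}}{\sigma_{01}^{2}}.
\end{align*}
Then, for $P_{0,W}^{\infty}$-almost every $\{w_{i}\}_{i\geq1}$,
\begin{align*}
\left\|\Pi(\beta\in\cdot|\Dn)-\cN\left(\beta_{0}+\frac{\tilde{\Delta}_{n,0}}{\sqrt{n}},\frac{1}{n}\tilde{I}_{n}(m_{0})^{-1}\right)\right\|_{TV}\overset{\Pn}{\longrightarrow}0.
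\end{align*}
\end{theorem}

\begin{remark}[Hypotheses Used]
As in the original, $\cB$ and $\pi_{\cB}$ may both be unbounded. The proof does not use Part 4 of Assumption \ref{as:dgp}, and it uses Part 3 only to ensure that $\|\eps\|_{n}>0$ almost surely. Continuity and positivity of $\pi_{\cB}$ are needed only at the point $\beta_{0}$.
\end{remark}

\begin{remark}[Posterior Independence]
Let $N_{n}$ be the normal law in Theorem \ref{thm:BVM}. The quantity shown to vanish in Step 3 of the proof equals the total variation distance between the joint posterior of $(\beta,m)$ and $N_{n}\otimes\Pi(m\in\cdot|\Dn)$. Thus $\beta$ and $m$ are also asymptotically independent under the posterior.
\end{remark}

\section{Discussion}\label{sec:discuss}
\subsection{Why the Proof Works}
The numbers $b$ and $\tau$ in (\ref{eq:family}) are the least squares estimate and standard error of a researcher who knows $m_{0}$. The numbers $a$ and $\rho-1$ measure how much the slope and curvature of the standardized log-likelihood change when $m$ replaces $m_{0}$. Assumption \ref{as:dgp} controls the first pair, and Assumptions \ref{as:rate} and \ref{as:emp} control the second. Since those two assumptions are uniform in $m$, it does no harm that the draw depends on the data.

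Bernstein-von Mises proofs usually localize the parameter first, because the quadratic approximation to the log-likelihood is only local. Here (\ref{eq:family}) is exact on the whole line, so one Gaussian envelope controls the likelihood everywhere. The prior density is bounded near $\beta_{0}$. Away from $\beta_{0}$, all that is needed is that its total mass is one.

\subsection{Comparison with the Original Proof}\label{sec:comparison}
Appendix A of \citet{walker} has three layers. His Lemma 1 establishes four uniform estimates, ending with a local asymptotic normality expansion on balls of radius $M_{n}/\sqrt{n}$, where $M_{n}\rightarrow\infty$ slowly. His Lemma 2 shows that the conditional posteriors concentrate on these balls uniformly in $m$, by an upper bound for the numerator and a probabilistic lower bound for the denominator. The main argument then truncates the posterior in $m$ and in $\beta$, traps it between multiples of a truncated normal law, and removes the truncation.

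The present proof keeps the algebra behind Part 1 of his Lemma 1, which appears as (\ref{eq:score}), and replaces Part 2 by the triangle inequality. It dispenses with the sequence $M_{n}$, the remainder estimate, the contraction lemma, and the truncated posteriors. A single deterministic limit, Lemma \ref{lem:continuity}, takes their place.

This also avoids a delicate point. Step 3 of the proof of his Lemma 2 bounds the prior density of $\sqrt{n}(\beta-\beta_{0})$ below by a constant on a fixed interval, whereas that density is of order $n^{-1/2}$ there. With this factor restored, that argument gives a bound of order $\sqrt{n}\exp(-cM_{n}^{2})$, which has to be sharpened when $M_{n}$ grows slowly. The same Jacobian appears below as $\tau^{-1}$ in (\ref{eq:tail}), where it multiplies an exponentially small term.

\section{Conclusion}\label{sec:conclusion}
Walker's theorem reduces to the continuity of the four-parameter family (\ref{eq:family}) at one point, together with a least squares calculation at a posterior draw of $m$. The statement is unchanged, so its consequences for credible intervals carry over. Checking Assumptions \ref{as:rate} and \ref{as:emp} for a particular nuisance prior is a separate task, for which I refer to Section 3.2 of \citet{walker}.

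\newpage
\appendix
\section{Proof of Theorem \ref{thm:BVM}}\label{ap:proof}
The proof uses one deterministic lemma.

\begin{lemma}\label{lem:continuity}
Let $\pi_{\cB}$ be a probability density on $\R$ that is continuous and positive at $\beta_{0}$. For $b,a\in\R$ and $\tau,\rho>0$, let $Q_{b,\tau,a,\rho}$ be the law with density proportional to
\begin{align*}
f(t)=\pi_{\cB}(b+\tau t)\exp\left(at-\rho t^{2}/2\right).
\end{align*}
Then $\|Q_{b,\tau,a,\rho}-\cN(0,1)\|_{TV}\rightarrow0$ as $(b,\tau,a,\rho)\rightarrow(\beta_{0},0,0,1)$.
\end{lemma}

\begin{proof}
Choose $r>0$ so that $\pi_{\cB}$ is bounded on $[\beta_{0}-2r,\beta_{0}+2r]$. Along any sequence tending to $(\beta_{0},0,0,1)$, eventually $|b-\beta_{0}|\leq r$ and $a^{2}<2\rho-1$. The second inequality gives $at-\rho t^{2}/2\leq1-t^{2}/4$ for all $t$. Since $\int\pi_{\cB}(b+\tau t)dt=\tau^{-1}$,
\begin{align}\label{eq:tail}
\int_{|t|>r/\tau}f(t)dt\leq\tau^{-1}\exp\left(1-\frac{r^{2}}{4\tau^{2}}\right)\longrightarrow0.
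\end{align}
For $|t|\leq r/\tau$, $f(t)$ is at most a fixed multiple of $e^{-t^{2}/4}$. Also $f(t)\rightarrow\pi_{\cB}(\beta_{0})e^{-t^{2}/2}$ for every $t$. Dominated convergence and (\ref{eq:tail}) give $\int f\rightarrow\pi_{\cB}(\beta_{0})\int e^{-t^{2}/2}dt>0$, so $f/\int f$ converges pointwise to the standard normal density $\phi$. The total variation distance equals $\int(\phi-f/\int f)_{+}$, which tends to zero because the integrand is dominated by $\phi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:BVM}]
Step 1 puts the conditional posterior in the form (\ref{eq:family}), Step 2 finds the limits of the four parameters, and Step 3 averages over $m$.

Write $\sigma=\sigma_{01}$. Fix a sequence $\{w_{i}\}_{i\geq1}$ for which the limits in Assumptions \ref{as:rate} and \ref{as:emp} hold and, under $\Pn$,
\begin{itemize}
\item[(i)] given $X_{1},\dots,X_{n}$, the $U_{i}$ are independent with mean zero and variance $\sigma^{2}$;
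\item[(ii)] $\|\eps\|_{n}$ is almost surely positive and converges in probability to a positive constant.
\end{itemize}
Almost every sequence qualifies. Indeed, (i) is Part 1 of Assumption \ref{as:dgp}, and (ii) follows from Parts 2 and 3, the strong law of large numbers under $P_{0}$, and Fubini's theorem. Draw $\Dn$ from $\Pn$, and then draw $m$ from $\Pi(m\in\cdot|\Dn)$. The symbols $\mathbb{P}$, $\mathbb{E}$, $o_{\mathbb{P}}$ and $O_{\mathbb{P}}$ refer to the joint law of $(\Dn,m)$.

\textit{Step 1.} Define
\begin{align*}
\tau=\frac{\sigma}{\sqrt{n}\|\eps\|_{n}}, \qquad Z=\frac{\sqrt{n}\langle U,\eps\rangle_{n}}{\sigma\|\eps\|_{n}}, \qquad b=\beta_{0}+\tau Z.
\end{align*}
These depend only on the data, and the normal law in the theorem is $N_{n}=\cN(b,\tau^{2})$. Put
\begin{align*}
g_{j}=m_{j}-m_{0j}, \qquad x=\eps-g_{2}, \qquad u=U-g_{1}+\beta_{0}g_{2}.
\end{align*}
The residuals in the first sum of (\ref{eq:lik}) form the vector $u-(\beta-\beta_{0})x$. Hence, as a function of $t$,
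\begin{align*}
L_{n}(b+\tau t,m)\propto\exp\left(-\frac{n}{2\sigma^{2}}\|u-\tau(Z+t)x\|_{n}^{2}\right)\propto\exp\left(at-\rho t^{2}/2\right),
\end{align*}
where
\begin{align*}
\rho=\frac{\|x\|_{n}^{2}}{\|\eps\|_{n}^{2}}, \qquad a=\frac{\sqrt{n}\langle u,x\rangle_{n}}{\sigma\|\eps\|_{n}}-\rho Z.
\end{align*}
Whenever $\rho>0$, the conditional posterior of $(\beta-b)/\tau$ given $m$ is therefore $Q_{b,\tau,a,\rho}$.

\textit{Step 2.} By (i), $\mathbb{E}[Z^{2}|X_{1},\dots,X_{n}]=1$, so $Z=O_{\mathbb{P}}(1)$. By (ii), $\tau=o_{\mathbb{P}}(1)$, and so $b=\beta_{0}+o_{\mathbb{P}}(1)$. Next, Assumptions \ref{as:rate} and \ref{as:emp} give $\mathbb{P}(m\in\cM_{n}\cap B_{n})=\mathbb{E}\,\Pi(m\in\cM_{n}\cap B_{n}|\Dn)\rightarrow1$. The bounds in those assumptions thus apply to the draw:
\begin{align}\label{eq:draw}
\|g_{j}\|_{n}=o_{\mathbb{P}}(n^{-1/4}), \qquad G_{n}^{(j)}(m)=o_{\mathbb{P}}(1), \qquad j=1,2.
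\end{align}
The triangle inequality gives $|\sqrt{\rho}-1|\leq\|g_{2}\|_{n}/\|\eps\|_{n}$, so $\rho=1+o_{\mathbb{P}}(1)$. Finally, multiplying out $\langle u,x\rangle_{n}$ gives
\begin{align}\label{eq:score}
a=(1-\rho)Z+\frac{\sqrt{n}\langle g_{1}-\beta_{0}g_{2},g_{2}\rangle_{n}-G_{n}^{(1)}(m)-G_{n}^{(2)}(m)}{\sigma\|\eps\|_{n}},
\end{align}
which is $o_{\mathbb{P}}(1)$ by (\ref{eq:draw}), (ii), and the Cauchy-Schwarz inequality.

\textit{Step 3.} Let $T_{n}=\|\Pi(\beta\in\cdot|\Dn,m)-N_{n}\|_{TV}$. Total variation is invariant under the bijection $\beta\mapsto(\beta-b)/\tau$, so Step 1 gives $T_{n}=\|Q_{b,\tau,a,\rho}-\cN(0,1)\|_{TV}$ when $\rho>0$. By Step 2 and Lemma \ref{lem:continuity}, $T_{n}=o_{\mathbb{P}}(1)$. Since $T_{n}\leq1$, also $\mathbb{E}T_{n}\rightarrow0$. The marginal posterior of $\beta$ is the average of the conditional posteriors over the draw, and $N_{n}$ does not depend on the draw. Therefore
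\begin{align*}
\|\Pi(\beta\in\cdot|\Dn)-N_{n}\|_{TV}=\sup_{A}\left|\mathbb{E}\left[\Pi(\beta\in A|\Dn,m)-N_{n}(A)\,\middle|\,\Dn\right]\right|\leq\mathbb{E}[T_{n}|\Dn].
\end{align*}
The right side has $\Pn$-expectation $\mathbb{E}T_{n}\rightarrow0$, and Markov's inequality proves the theorem.
\end{proof}

\section{Multivariate Extension}\label{ap:multi}
Now let $X$, $\beta$, $m_{2}$ and $\eps_{i}$ take values in $\R^{d_{x}}$. Let the error precision $\xi$ be unknown, with true value $\xi_{0}=\sigma_{01}^{-2}$, and let it range over a compact interval $\Xi\subset(0,\infty)$. With $\theta=(\beta',\xi)'$, the log quasi-likelihood is
\begin{align*}
\ell_{n}(\theta,m)=\frac{n}{2}\log\xi-\frac{\xi}{2}\sum_{i=1}^{n}\{Y_{i}-m_{1}(w_{i})-(X_{i}-m_{2}(w_{i}))'\beta\}^{2}
\end{align*}
plus a term free of $\theta$. Define $S_{n}(m)=n^{-1/2}\nabla_{\theta}\ell_{n}(\theta_{0},m)$ and $H_{n}=-n^{-1}\nabla_{\theta}^{2}\ell_{n}(\theta_{0},m_{0})$. The next result contains Theorem 3 of \citet{walker}, whose assumptions imply the ones listed here.

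\begin{theorem}\label{thm:multi}
Suppose that:
\begin{enumerate}
\item Part 1 of Assumption \ref{as:dgp} holds with $X'\beta_{0}$ in place of $X\beta_{0}$, $E_{P_{0}}[U^{4}]<\infty$, and $\Sigma=Var_{P_{0}}[X-m_{02}(W)]$ is finite and positive definite.
\item Under the prior, $\theta$ is independent of $m$ and has a Lebesgue density $\pi_{\Theta}$ on $\cB\times\Xi$ that is continuous and positive at the interior point $\theta_{0}$.
\item Assumption \ref{as:rate} holds with $B_{n}$ constraining every coordinate of $m-m_{0}$. Assumption \ref{as:emp} holds for every process $\sqrt{n}\langle e,g\rangle_{n}$ in which $e$ is $U$ or a coordinate of $\eps$, and $g$ is a coordinate of $m-m_{0}$.
\end{enumerate}
Then, for $P_{0,W}^{\infty}$-almost every $\{w_{i}\}_{i\geq1}$, $H_{n}$ is positive definite with probability tending to one, and
\begin{align*}
\left\|\Pi(\sqrt{n}(\theta-\theta_{0})\in\cdot|\Dn)-\cN\left(H_{n}^{-1}S_{n}(m_{0}),H_{n}^{-1}\right)\right\|_{TV}\overset{\Pn}{\longrightarrow}0.
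\end{align*}
\end{theorem}

\begin{proof}
Draw $m$ from its posterior as before, and write $|\cdot|$ for the Euclidean norm of a vector or matrix. The three steps parallel those of Appendix \ref{ap:proof}.

\textit{Step 1.} Put $x_{i}=\eps_{i}-g_{2}(w_{i})$, $u_{i}=U_{i}-g_{1}(w_{i})+g_{2}(w_{i})'\beta_{0}$, and $J=\xi_{0}n^{-1}\sum_{i}x_{i}x_{i}'$. The two blocks of $S_{n}(m)$ are
\begin{align*}
S_{n,1}=\frac{\xi_{0}}{\sqrt{n}}\sum_{i=1}^{n}u_{i}x_{i}, \qquad S_{n,2}=\frac{\sqrt{n}}{2}\left(\xi_{0}^{-1}-\|u\|_{n}^{2}\right).
\end{align*}
Write $z=(h',k)'=\sqrt{n}(\theta-\theta_{0})$ and $\lambda=\xi/\xi_{0}=1+k/(\xi_{0}\sqrt{n})$. The conditional posterior density of $z$ is proportional to $\pi_{\Theta}(\theta_{0}+z/\sqrt{n})e^{q(z)}$, where
\begin{align*}
q(z)=\ell_{n}(\theta,m)-\ell_{n}(\theta_{0},m)=\lambda\left(h'S_{n,1}-\frac{1}{2}h'Jh\right)+kS_{n,2}+\frac{n}{2}(\log\lambda-\lambda+1).
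\end{align*}
Let $T_{n}$ be its total variation distance from $\cN(H_{n}^{-1}S_{n}(m_{0}),H_{n}^{-1})$, with $T_{n}=1$ if $H_{n}$ is not positive definite. Then $T_{n}$ is a deterministic function of $(n,S_{n}(m),S_{n}(m_{0}),J,H_{n})$.

\textit{Step 2.} Let $H=\mathrm{diag}(\xi_{0}\Sigma,1/(2\xi_{0}^{2}))$. For almost every $\{w_{i}\}_{i\geq1}$, the vector $S_{n}(m_{0})$ has mean zero, and its variance is bounded in $n$ by the strong law applied to the conditional variances given $W_{i}$. Thus $S_{n}(m_{0})=O_{\mathbb{P}}(1)$. The strong law and Fubini's theorem give $H_{n}=H+o_{\mathbb{P}}(1)$. Together with Condition 3 and the Cauchy-Schwarz inequality, this gives $J=\xi_{0}\Sigma+o_{\mathbb{P}}(1)$. Each coordinate of $S_{n}(m)-S_{n}(m_{0})$ is a fixed linear combination of terms $\sqrt{n}\langle e,g\rangle_{n}$ and $\sqrt{n}\langle g,\tilde{g}\rangle_{n}$, with $e$ as in Condition 3 and $g,\tilde{g}$ coordinates of $m-m_{0}$. These terms are $o_{\mathbb{P}}(1)$, as in (\ref{eq:draw}). Hence
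\begin{align*}
R_{n}:=n^{-1}+|S_{n}(m)-S_{n}(m_{0})|+|J-\xi_{0}\Sigma|+|H_{n}-H|=o_{\mathbb{P}}(1).
\end{align*}

\textit{Step 3.} Take any deterministic sequence of arguments of $T_{n}$ along which $R_{n}\rightarrow0$ and $S_{n}(m_{0})$ converges to some $s$. Then $q(z)\rightarrow z's-z'Hz/2$ pointwise. For $\xi\in\Xi$, the ratio $\lambda$ lies in a fixed compact subset of $(0,\infty)$, on which $\log\lambda-\lambda+1$ is at most a negative constant times $(\lambda-1)^{2}$. So there are constants $C,c>0$ such that eventually $q(z)\leq C-c|z|^{2}$ whenever $\xi\in\Xi$.

Choose $r>0$ so that $\pi_{\Theta}$ is bounded within distance $r$ of $\theta_{0}$. The region $|z|>r\sqrt{n}$ contributes at most $n^{(d_{x}+1)/2}e^{C-cr^{2}n}\rightarrow0$ to the normalizing constant, and dominated convergence applies on its complement. As in Lemma \ref{lem:continuity}, the conditional posterior density converges pointwise to that of $\cN(H^{-1}s,H^{-1})$, and hence in total variation. The same is true of the density of $\cN(H_{n}^{-1}S_{n}(m_{0}),H_{n}^{-1})$. Thus $T_{n}\rightarrow0$ along the sequence.

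It follows that for all $K,\zeta>0$ there is $\gamma>0$ such that $T_{n}<\zeta$ whenever $|S_{n}(m_{0})|\leq K$ and $R_{n}<\gamma$. Otherwise there would be counterexamples with $R_{n}\rightarrow0$, and a subsequence of them along which $S_{n}(m_{0})$ converges. Step 2 now gives $T_{n}=o_{\mathbb{P}}(1)$, and averaging over $m$ as in Step 3 of Appendix \ref{ap:proof} completes the proof.
\end{proof}

\end{document}
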